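\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Fh}{F_{\rm h}}
\newcommand{\St}{{\rm St}}
\newcommand{\Ind}{\mathop{\rm Ind}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}

\title{\Large\bf Irreducible modular multiplets from magnetized $T^2\times T^2$ orbifolds:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which irreducible modular multiplets can form the entire zero-mode spectrum of a magnetized orbifold of $T^2_1\times T^2_2$ with a common modulus. We allow every constant positive flux, including oblique and fractional ('t~Hooft) fluxes, and every orbifold group and Wilson line that preserves $SL(2,\Z)$. The zero-modes have weight 1. Up to overall phases, the answer consists of three infinite families and a finite table, which includes a 16-plet of $PSL(2,\Z_{17})$. In particular, all irreducible multiplets of $\Gamma'_N$ are realized in this way if and only if $N\le5$, that is, exactly for $S_3$, $T'$, $S_4'$ and $A_5'$. For every $N$ we also give a flux whose flavor group, modulo phases, is exactly $\Gamma'_N$.
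\end{abstract}

\section{Introduction}

The standard model does not explain the pattern of quark and lepton masses and mixings. Modular flavor models address this by placing the generations in multiplets of a finite quotient of $\Gamma=SL(2,\Z)$ \cite{TFH,Fer}. The most studied quotients are $\Gamma'_N=SL(2,\Z_N)$ with $N=2,3,4,5$, namely $S_3$, $T'$, $S_4'$ and $A_5'$ \cite{cover}. A bottom-up model chooses its multiplets freely, whereas a compactification fixes them.

Magnetized tori \cite{CIM} and their orbifolds \cite{orb} allow an explicit computation. On $T^2$ the zero-modes have weight $1/2$ \cite{T2}. Odd fluxes are allowed with Scherk--Schwarz phases, and the resulting triplets on $T^2/\Z_2$ are known \cite{KKU}. Ref.~\cite{KKOTU} identified the moduli of $T^2_1\times T^2_2$ and showed that even fluxes $M_1,M_2$ give weight 1 multiplets of $\Gamma'_{2{\rm lcm}(M_1,M_2)}$. It also showed that twists, shifts and the permutation reduce these multiplets, and it isolated a triplet of $S_4'$. Three-generation models on such orbifolds were classified in Ref.~\cite{Hos}. Integer oblique fluxes were treated in Ref.~\cite{KKNTU}, where a weight 1 doublet of $T'$ appears.

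The orbifold sectors found in these works are in general still reducible. To our knowledge, it has not been determined which irreducible multiplets an orbifold can isolate, and which it can never isolate.

The aim of this paper is to answer that question for $T^2_1\times T^2_2$. We include fractional fluxes \cite{tH,CIM,ACKO} and all point groups and Wilson lines. The result is the necessary and sufficient list in section~\ref{class}. Some entries follow from the formulas of Refs.~\cite{KKU,KKOTU,Hos,KKNTU}. What is new is the completeness of the list, the entries obtained from fractional fluxes, hexagonal orbifolds and discrete Wilson lines, and the sharp threshold $N\le5$. Our tools are finite Heisenberg groups \cite{Mum} and the known representation theory of $\Gamma'_N$ \cite{NW,Eho,Sko}.

In section~\ref{wave} we describe the modular invariant backgrounds and factorize their zero-modes over primes. In section~\ref{one} we collect what is needed about $\Gamma'_N$ and a single $T^2$. In section~\ref{two} we treat each type of orbifold and state the classification. Section~\ref{conc} is the conclusion.

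\section{Zero-mode wavefunctions on magnetized $T^2_1\times T^2_2$}
\label{wave}

Write $e(x)=e^{2\pi ix}$ and $L=\Z^2$. The coordinate $z\in\C^2$ is identified with $z+m+\tau n$ for $\lambda=(m,n)\in L\oplus L$. We take a spinor with $r$ gauge components in the flux
\begin{align}
\frac{i\pi}{{\rm Im}\tau}\sum_{i,j}F_{ij}\,dz_i\wedge d\bar z_j\otimes\I_r .
\end{align}
With $F$ real and symmetric, this is the general constant two-form invariant under $\Gamma$. We assume that $F$ is positive definite. The case of Ref.~\cite{KKOTU} is $r=1$ and $F={\rm diag}(M_1,M_2)$.

The zero-modes are $\psi\propto e^{i\pi z\cdot F\,{\rm Im}z/{\rm Im}\tau}f(z)$ with $f$ holomorphic \cite{CIM}. Magnetic translations act by
\begin{align}
W_\lambda f(z)&=e\big(\tfrac12\tau\, n\cdot Fn+n\cdot Fz+\tfrac12 m\cdot Fn\big)\,f(z+m+\tau n),\notag\\
W_\lambda W_{\lambda'}&=e\big(\tfrac12(m\cdot Fn'-m'\cdot Fn)\big)\,W_{\lambda+\lambda'}.\label{heis}
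\end{align}
The modular generators act by
\begin{align}
T:\ f\mapsto f(z,\tau+1),\qquad
S:\ f\mapsto(-\tau)^{-1}e\big(-\tfrac{z\cdot Fz}{2\tau}\big)f\big(-\tfrac z\tau,-\tfrac1\tau\big).\label{slash}
\end{align}
They conjugate $W_\lambda$ into $W_{\gamma\lambda}$, where $\gamma\in\Gamma$ acts on $(m,n)$ as on a doublet. Left and right actions need not be distinguished, because $\Gamma$ has an anti-automorphism fixing $S$ and $T$.

An orbifold is given by a space group containing $L\oplus L$ with finite index. Its elements are $s=(g,\lambda)$ with
\begin{align}
g\in P\equiv\{g\in GL(2,\Z)\mid g^TFg=F\}.
\end{align}
The boundary conditions are
\begin{align}
\Omega_sW_\lambda R_gf=f,\qquad R_gf(z)=f(g^{-1}z).\label{bc}
\end{align}
Here the $\Omega_s$ are constant unitary matrices such that the operators $\Omega_sW_\lambda R_g$ represent the space group. They include the phase by which $g$ rotates the spinor. By a \emph{background} we mean such data with two properties.
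\begin{itemize}
\item[(i)] The set $\{\Omega_s\}$ is irreducible, so that all zero-modes have the same unbroken gauge charges.
\item[(ii)] The map $s\mapsto\gamma s=(g,\gamma\lambda)$ preserves the space group, and $\Omega_{\gamma s}=V_\gamma\Omega_sV_\gamma^{-1}$ for some constant gauge transformation $V_\gamma$.
\end{itemize}
Then Eq.~(\ref{slash}) combined with $V_\gamma$ gives operators $\rho(\gamma)$ on the solutions of Eq.~(\ref{bc}). We call this projective representation the \emph{spectrum}. By Schur's lemma $V_\gamma$ is unique up to a $U(1)$ gauge transformation. We therefore identify multiplets that differ by overall phases of $\rho(S)$ and $\rho(T)$.

\subsection{Torus backgrounds}

First, suppose that there are only the translations $L\oplus L$. Taking determinants in the commutation relations of the $\Omega_\lambda$ shows that $rF$ is integral. Put $L^*=F^{-1}L$ and $L_0=L\cap L^*$. The matrix $\Omega_\mu$ commutes with all $\Omega_\lambda$ exactly when $\mu\in L_0\oplus L_0$. For an irreducible set it is then a scalar, so the zero-modes obey
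\begin{align}
W_\mu f=\kappa(\mu)\zeta(\mu)f,\qquad
\kappa(m,n)=e\big(\tfrac12(m\cdot Fm+n\cdot Fn+m\cdot Fn)\big).\label{kappa}
\end{align}
On $L_0\oplus L_0$ the sign $\kappa$ obeys the product rule (\ref{heis}) and is invariant under $\Gamma$ and $P$. Hence $\zeta$ is an ordinary character, the Wilson line. By the Stone--von Neumann theorem for finite Heisenberg groups \cite{Mum}, each $\zeta$ belongs to exactly one irreducible set $\Omega^\zeta$, of size $r=|L/L_0|$.

By the index theorem, the zero-mode space $H(\zeta)$ has dimension $r\det F=|L^*/L_0|$. The $W_\mu$ with $\mu\in L^*\oplus L^*$ commute with the boundary conditions and act on $H(\zeta)$. Their unique irreducible module obeying Eq.~(\ref{kappa}) also has dimension $|L^*/L_0|$, so it equals $H(\zeta)$.

Only the trivial $\zeta$ is $\Gamma$-invariant. Thus each rational $F$ has exactly one torus background, whose spectrum we call $H$. On $H$, the relations
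\begin{align}
\rho(\gamma)W_\mu\rho(\gamma)^{-1}=W_{\gamma\mu},\qquad gW_\mu g^{-1}=W_{g\mu}\label{int}
\end{align}
determine the actions of $\Gamma$ and $P$ up to phases.

\subsection{Factorization over primes}
\label{fact}

Let $\widehat\Z_p$ be the $p$-adic integers and $L_p=L\otimes\widehat\Z_p$. Let $e_p(x)$ be $e$ evaluated on the $p$-adic fractional part of $x$, so that $e=\prod_pe_p$ on $\Q$. Replacing $(L,e)$ by $(L_p,e_p)$ in the product rule (\ref{heis}) and in Eq.~(\ref{kappa}) defines an irreducible module $H_p$. The tensor product of the $H_p$ obeys the global relations and has dimension $|L^*/L_0|$. By uniqueness and Eq.~(\ref{int}),
\begin{align}
H\simeq\bigotimes_pH_p\label{prod}
\end{align}
as projective representations of $\Gamma\times P$. The same construction for one $T^2$ with flux $a$ gives modules $h_p(a)$. There are three local cases.

(a) If $F^{-1}$ is $p$-integral, $H_p$ is a singlet.

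(b) If $F$ is $p$-integral, $H_p$ consists of the functions $\phi$ on $\Q_p^2$ such that
\begin{align}
(W_\lambda\phi)(x)\equiv e_p\big(m\cdot Fx-\tfrac12m\cdot Fn\big)\phi(x-n)=\kappa(\lambda)\phi(x),\qquad\lambda\in L_p\oplus L_p .
\end{align}
Here $T$ multiplies by $e_p(\frac12x\cdot Fx)$ and $S$ is the Fourier transformation. Every isometry of $L_p$ acts by $\phi(x)\mapsto\phi(g^{-1}x)$ and commutes with both. If $L_p$ is even, which is automatic for odd $p$, this is the Weil representation on $\C[D_p]$ with $D_p=L_p^*/L_p$.

(c) Otherwise the Jordan decomposition \cite{CS} gives $F\simeq{\rm diag}(a,b)$ with $a^{-1},b\in p\widehat\Z_p$, and $H_p=h_p(b)$. Let $g$ map the second basis vector to $(\alpha,\beta)$. Since $g$ preserves $L^*_p$, we have $a\alpha/b\in\widehat\Z_p$, and so
\begin{align}
\beta^2=1-(b/a)(a\alpha/b)^2\equiv1\pmod{pb}.
\end{align}
Hence $\beta\equiv\pm1\pmod b$, and $\pm g$ acts trivially on the $p$-part of $L^*/L_0$. It then multiplies the $W_\mu$ by a $\Gamma$-invariant character of $\mu$, which must be trivial. Therefore $g$ acts on $h_p(b)$ as the identity or as the parity.

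In all three cases the phases can be chosen so that $P$ acts linearly and commutes with $\Gamma$. For an irreducible representation $\sigma$ of $P$, we call $H^\sigma={\rm Hom}_P(\sigma,H)$ a \emph{sector}.

The local factors can be chosen independently. Given matrices $F_p$ for the primes dividing some $N$, choose a symmetric $F^{-1}$ with entries in $\Z[1/N]$ that is $p$-adically close to each $F_p^{-1}$. Adding $N^j\I$ with $j$ large makes it positive definite. Sufficiently close forms are equivalent over $\widehat\Z_p$, and all other primes are in case (a). This argument also works among diagonal matrices, and among matrices with equal diagonal entries.

\subsection{Orbifold backgrounds}
\label{orbs}

Next, consider a general background. Its pure translations form a $\Gamma$-invariant lattice. Since $\Gamma$ spans the ring of integer $2\times2$ matrices, this lattice is $L'\oplus L'$ for some $L'$. After a change of basis we may take $L'=L$. Thus pure shifts only change $F$.

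For any element $(g,\lambda)$, condition (ii) now gives $\gamma\lambda-\lambda\in L\oplus L$ for all $\gamma$. This forces $\lambda\in L\oplus L$. The space group is therefore $(L\oplus L)\rtimes P'$ with $P'\subset P$.

By Clifford's theorem, the Wilson lines in the restriction of $\Omega$ to translations form one $P'$-orbit. By (ii) this orbit is $\Gamma$-stable. Regard $\zeta$ as a homomorphism from $\Z^2$ to the character group of $L_0$. Then $\Gamma$ acts on the source and $P'$ on the target. The kernel is constant on the orbit, so it is $\Gamma$-invariant and equals $\ell\Z^2$. The $\Gamma$-orbit of $\zeta$ has $|SL(2,\Z_\ell)|$ elements, or infinitely many if $\ell=0$. Since $|P'|\le12$, only two cases remain.

If $\ell=1$, the Wilson line is trivial. Then $\Omega$ is the torus background tensored with an irreducible representation of $P'$, and the spectrum is a $P'$-sector of $H$. This is a sum of $P$-sectors, so an irreducible spectrum is a single $H^\sigma$. Conversely, every $H^\sigma$ is a spectrum. In a suitable basis, $P$ is $\{\pm1\}$, or $\Z_2\times\Z_2$, or a dihedral group of order 8 or 12:
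\begin{align}
D_4\ \ {\rm for}\ F=c\,\I,\qquad D_6\ \ {\rm for}\ F=c\,\Fh,\qquad \Fh=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\end{align}

If $\ell=2$, the orbit consists of the six injective maps from $\Z_2^2$ to the 2-torsion characters of $L_0$. Then $P'$ maps onto $GL(2,\Z_2)$, so $F=c\Fh$ and $P'$ is $D_3$ or $D_6$. We treat this case in section~\ref{wl}.

In both cases $\zeta$ has finite order. The components of $f$ are therefore constant linear combinations of the theta series of an even sublattice of rank two. Thus, by the theta transformation formula, the zero-modes behave as modular forms of weight 1, with $\tau$-independent $\rho(\gamma)$.

\section{Modular symmetry in magnetized $T^2$}
\label{one}

\subsection{Representations of $\Gamma'_N$}

After a choice of phases, $H_p$ and $h_p(a)$ are representations of some $\Gamma'_{p^k}$. The level of such a representation is the order of $T$ \cite{NW,NWW}. We use the following results of Nobs and Wolfart \cite{NW}, which are tabulated in Ref.~\cite{Eho}.
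\begin{itemize}
\item[(R1)] The irreducible representations of $\Gamma'_N$ are exactly the tensor products of irreducible representations of its prime-power factors.
\item[(R2)] For odd $p$, an irreducible representation of level $p$ has dimension $(p\pm1)/2$, $p$ or $p\pm1$. At level $p^k$ with $k\ge2$, the dimensions are $(p\pm1)p^{k-1}$ and $(p^2-1)p^{k-2}/2$, and all three occur. There are twelve quartets of level 9.
\item[(R3)] At level $2^k$ the dimensions have the form $2^j$ or $3\cdot2^j$ and are at most $3\cdot2^{k-1}$. At level 16 they are $3,6,8,12,24$. There are quartets of level 8. Over all $k$ there are 6 doublets and 28 triplets.
\item[(R4)] For a nondegenerate form on $\Z_p^2$ with $p$ odd, the rotation group is cyclic of order $p-1$ (split form) or $p+1$ (non-split form). Its eigenspace $V(\chi)$ in the Weil representation is irreducible if $\chi^2\ne1$, of dimension $p+1$ or $p-1$ respectively. In the non-split case $V(1)=\St_p$.
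\end{itemize}
Here $\St_p$ is the irreducible representation of $\Gamma'_p$ of dimension $p$.

\subsection{$T^2/\Z_2$ twist orbifold models}

Fix $p$ and drop it from $h_p$. For $a=up^k$ with $u$ a unit and $k\ge0$, the module $h(a)$ has dimension $M_a=p^k$. For $k\geq1$ it is $\C[\Z_{M_a}]$ with $T=e_p(j^2/2a)$. Let $h(a)^\pm$ be its parity eigenspaces.

We use the decomposition of cyclic Weil representations (Ref.~\cite{Sko}, and Theorem~2.8 of Ref.~\cite{Zem}). The spaces $h(up)^\pm$ are irreducible or zero. So are the two parity eigenspaces of the orthogonal complement of $h(a)$ in $h(p^2a)$.

Counting dimensions, the irreducible $h(a)^\pm$ other than singlets are
\begin{align}
p\ {\rm odd}:&\quad w_p^\pm=h(up)^\pm\ \ \big(\dim\tfrac{p\pm1}2\big),\qquad w^-_{p^2}=h(up^2)^-\ \ \big(\dim\tfrac{p^2-1}2\big),\label{w}\\
p=2:&\quad d=h(2u)\ \ (\dim2),\qquad h(4u)^+,\ \ h(8u)^-\ \ (\dim3).\label{dt}
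\end{align}
We denote by $w,w'$ any representation in Eq.~(\ref{w}), for any $p$ and $u$, or a singlet. We denote by $x$ either $d$ or a singlet. Both parities occur in $h(a)$ unless $M_a\le2$. A parity eigenspace of $\bigotimes_ph_p(a)$ can be irreducible only if at most one factor has both parities. Thus the irreducible spectra on $T^2/\Z_2$ are $x\otimes w$ and the triplets in Eq.~(\ref{dt}).

We denote by $t$ any of the triplets $\Sym^2d$, $h(4u)^+$ and $h(8u)^-$, of levels 4, 8 and 16. Their $T$-eigenvalues have the form $(\alpha,-\alpha,\beta)$, and $(\beta/\alpha)^2$ runs over the seven nontrivial eighth roots of unity. Each triplet has four phase choices of 2-power level, with different determinants. This accounts for all 28 triplets in (R3). Likewise, $d$ and $\St_2$ account for four and two of the six doublets.

\subsection{$T^2/\Z_2$ twist and shift orbifold models}

Let $p=2$ and $a\in\widehat\Z_2$. The module $h(4a)$ belongs to the sublattice of index 2. On it the operators $\kappa(\lambda)W_\lambda$ of the original lattice form a group $\Z_2^2$ of half-shifts, whose invariant subspace is $h(a)$. The four eigenspaces have equal dimension, since other magnetic translations permute them. The three non-invariant ones are permuted by $\Gamma$, as in Ref.~\cite{KKOTU}. Hence
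\begin{align}
h(4a)=h(a)\oplus\Ind Y(a),\qquad \dim Y(a)=M_a,
\end{align}
where $\Ind$ is induction from the index 3 subgroup $\Gamma_0(2)$. Parity has trace 2 on $\C[\Z_M]$ for even $M$, which gives the dimensions
\begin{align}
\begin{array}{c|cccc}
 & h(a)^+&h(a)^-&Y(a)^+&Y(a)^-\\\hline
M_a=1&0&1&1&0\\
M_a\ge2&M_a/2+1&M_a/2-1&M_a/2&M_a/2
\end{array}\label{dims}
\end{align}
Each nonzero $Y(a)^\pm$ is irreducible under $\Gamma_0(2)$, because $\Ind Y(a)^\pm$ is irreducible.

We will need an irreducibility criterion. On $h(4b)$, the element $T^{4M_b}=(-1)^j$ is a half-shift up to sign, and its conjugates give the other two. Suppose that $T^{4M_b}=1$ on another module $h'$. Then every invariant subspace of $h'\otimes\Ind Y(b)$ splits along the half-shift eigenspaces. It is therefore irreducible whenever its part in $h'\otimes Y(b)$ is irreducible under $\Gamma_0(2)$.

This has two consequences. First, $d\otimes t$ is irreducible for $t$ of level 8 or 16, because $T^2$ and $ST^2S^{-1}$ lie in $\Gamma_0(2)$ and act on $d$ as $\sigma_3$ and $\sigma_1$. Second, let $\xi$ be the singlet $Y(u)^+$ or $Y(2u)^-$ of $\Gamma_0(2)$. Since $T^{16}=1$ on $h(4u)$ and $h(8u)$, the representation
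\begin{align}
\Ind\big(\xi\otimes Y(b)^\pm\big),\qquad M_b=2^{j+1},\quad j\ge1,\label{series}
\end{align}
is irreducible. It has dimension $3\cdot2^j$ and level $2^{j+4}$.

\section{Modular symmetry in magnetized $T^2_1\times T^2_2$}
\label{two}

\subsection{$T^2_1\times T^2_2$ models}

Before orbifolding there are very few restrictions. For any $N$, take
\begin{align}
F^{-1}=\begin{pmatrix}2&1/N\\1/N&2\end{pmatrix}.\label{allN}
\end{align}
The primes not dividing $N$ are in case (a). The others combine into the Weil representation of $\Z_N^2$ with $T=e(jk/N)$. A Fourier transformation in one variable turns it into the permutation representation of $\Gamma'_N$ on $\Z_N^2$. There, no nontrivial element acts as a scalar. Thus the flavor group modulo phases is exactly $\Gamma'_N$.

Moreover, by section~\ref{fact} we may prescribe any Weil representation of rank at most two at each of finitely many primes. These contain all irreducible representations of prime-power level, apart from 18 exceptions at $p=2$ (Ref.~\cite{NW}, Hauptsatz~2). Hence every irreducible multiplet without such an exceptional factor is a constituent of some $H$. We will see that far fewer can be isolated.

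\subsection{$\Z_2\times\Z_2$ twist and shift orbifold models}
\label{klein}

Here we study the sectors of a point group $\{\pm1\}$ or $K=\Z_2\times\Z_2$. Apart from the exception below, each $H_p$ has the form $h(a)\otimes h(b)$, with eigenspaces
\begin{align}
h(a)^\epsilon\otimes h(b)^{\epsilon'},\qquad\epsilon,\epsilon'=\pm.\label{rect}
\end{align}
This is clear in cases (a) and (c). In case (b) it holds when $L_p$ has an orthogonal basis of eigenvectors of the point group, which is always true for odd $p$.

The exception is $p=2$ with
\begin{align}
F=\begin{pmatrix}a+b&a-b\\a-b&a+b\end{pmatrix},\qquad a,b\in\widehat\Z_2,\label{rhF}
\end{align}
where $K$ is generated by $-1$ and the exchange of the basis vectors. An integral $F$ with equal diagonal entries is either unimodular, giving a singlet, or of this form. A binary 2-adic form that is not diagonalizable also has a basis with equal diagonal entries \cite{CS}. Hence an action of $\{\pm1\}$ extends to $K$ on every $H_p$, and it suffices to study $K$-sectors.

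The lattice (\ref{rhF}) contains the orthogonal vectors $(1,\pm1)$, with fluxes $4a$ and $4b$. Thus $H_2$ is the part of $h(4a)\otimes h(4b)$ that is invariant under simultaneous half-shifts. Its eigenspaces are
\begin{align}
\big[h(a)^\epsilon\otimes h(b)^{\epsilon'}\big]\oplus\Ind\big(Y(a)^\epsilon\otimes Y(b)^{\epsilon'}\big).\label{rh}
\end{align}
Let $\nu_p$ be the number of nonzero $K$-eigenspaces of $H_p$. We first find the irreducible eigenspaces at each prime.

For odd $p$ we have $\nu_p=1,2$ or $4$. If $\nu_p=1$, then $H_p$ is a singlet. If $\nu_p=2$, an irreducible eigenspace is some $w$. If $\nu_p=4$, it may also be $w\otimes w'$ with both dimensions at least 2. When one factor is $w^-_{p^2}$, the dimension is not allowed by (R2). At level $p\ge7$ it exceeds $p+1$. At level 3 the two doublets agree up to a phase, so their product is reducible. At level 5, the product rules of $A_5'$ leave
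\begin{align}
{\bf4}=w_5^-(u)\otimes w_5^-(2u),\qquad{\bf6}=w_5^+(u)\otimes w_5^-(u).\label{46}
\end{align}

For $p=2$ in Eq.~(\ref{rect}), the product $d\otimes d$ is reducible, and so is a product of two triplets by (R3). This leaves $x$ and $x\otimes t$, with $t$ of level 8 or 16. Only $x$ occurs when $\nu_2=1$.

In Eq.~(\ref{rh}), Eq.~(\ref{dims}) gives $\nu_2=2$ for $M_a=M_b=1$, $\nu_2=3$ for $\{M_a,M_b\}=\{1,2\}$, and $\nu_2=4$ otherwise. Irreducibility requires one summand to vanish. If the second vanishes, we are back to Eq.~(\ref{rect}). If the first vanishes, we may assume $h(a)^\epsilon=0$, so that $Y(a)^\epsilon$ is one of the singlets $\xi$. For $M_b\le2$ the eigenspace is then three-dimensional, hence some $t$ if it is irreducible. For $M_b\ge4$ it is Eq.~(\ref{series}), and $\nu_2=4$.

Next, we combine the primes. Write the characters of $K$ additively. Then
\begin{align}
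H^\sigma=\bigoplus_{\sum_ps_p=\sigma}\ \bigotimes_pH_p^{s_p}
\end{align}
is irreducible exactly when one term is nonzero and its factors are irreducible. For that term put $\Delta_p=\{s-s_p\mid s\ne s_p,\ H_p^s\ne0\}$, a set of $\nu_p-1$ nonzero characters. The sets $\Delta_p$ must be disjoint, or there would be a second term. At most two are nonempty, since the three nonzero characters sum to zero. Hence at most two primes have $\nu_p>1$, and two such primes satisfy $\nu_p+\nu_{p'}\le5$. The possible irreducible sectors are therefore
\begin{align}
x\otimes w\otimes w',\quad t\otimes w,\quad d\otimes t\otimes w,\quad x\otimes{\bf4},\quad x\otimes{\bf6},\quad{\rm and\ Eq.~(\ref{series})}.\label{Klist}
\end{align}
Here $w$ and $w'$ belong to different primes, and in the third entry $t$ has level 8 or 16.

All of them occur, because the local fluxes can be chosen freely. A diagonal $F$ gives the product of any two $T^2/\Z_2$ spectra. This covers everything except Eq.~(\ref{series}) and $\Sym^2d\otimes w$. For the former, take Eq.~(\ref{rhF}) with rational $a,b$ whose numerators are powers of 2. For the latter, take $a$ and $b$ to be 2-adically close to 1, and put the prime power of $w$ in the numerator of $a$. The characters at 2 are $(+,+)$ and $(-,-)$, and those at $p$ are $(\pm,+)$. Their four products are distinct, so $\Sym^2d\otimes w$ is a sector.

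\subsection{$D_4$ twist and permutation orbifold models}

For $F=c\,\I$ we have $H=h\otimes h$ with $h=\bigotimes_ph_p(c)$. The five sectors are $h^+\otimes h^-$, which was treated above, and $\Sym^2U$ and $\Lambda^2U$ with $U=h^\pm$. If one of the latter is irreducible and not a singlet, then $U$ is irreducible. Hence $U$ is $t$ or $x\otimes w$.

For $U=d$ we obtain $\Sym^2d$ and a singlet. A triplet $t$ is monomial, so $\Sym^2t$ is reducible, while $\Lambda^2t$ is again a triplet $t$. For $U=d\otimes w$ with $\dim w\ge2$, both squares split into two nonzero products of squares of $d$ and $w$. For $U=w$, the dimensions in (R2) leave only singlets and
\begin{align}
\Sym^2w_3^+,\quad\Sym^2w_5^\pm,\quad\Sym^2w_7^-,\quad\Lambda^2w_5^+,\quad\Lambda^2w_7^\pm,\quad\Lambda^2w_{11}^-,\quad\Lambda^2w_9^-.
\end{align}

Here $\Sym^2w_3^+=\St_3$ and $\Sym^2w_5^+={\bf1}\oplus{\bf5}$. The triplets $\Sym^2w_5^-$, $\Lambda^2w_5^+$ and $\Lambda^2w_7^-$ are of type $w$.

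In $\Sym^2w_7^-$, $\Lambda^2w_7^+$ and $\Lambda^2w_{11}^-$, every nontrivial $p$-th root of unity is a $T$-eigenvalue exactly once. Each is thus irreducible or the sum of the two $w_p^-$. The traces of $S$ on $w_7^-,w_7^+,w_{11}^-$ are $-1,0,1$, and those of $S^2$ are $3,-4,5$. The traces of $S$ on the three squares are then $2,2,-2$, whereas the sums would give $-2,-2,2$. Hence all three are irreducible. The first two are the unique sextet of $PSL(2,\Z_7)$.

Finally, the $T$-eigenvalues of $\Lambda^2w_9^-$ are the six primitive ninth roots of unity. All its constituents have level 9 and dimension at least 4, so it is irreducible.

\subsection{$D_6$ orbifold models}
\label{hex}

For $F=c\Fh$, identify $L$ with ${\cal O}=\Z[\omega]$, where $\omega=e(1/3)$. Then $\frac12y\cdot Fy=c|y|^2$ and $L^*=(c\sqrt{-3})^{-1}{\cal O}$. Let $q$ be the power of $p$ in $c$. For $p\ne3$ and $q>1$, we have $D_p\simeq{\cal O}/q$, of level $q$. For $p=3$ and $q\ge1$, we have $D_3\simeq{\cal O}/q\sqrt{-3}$, of level $3q$. In all other cases $H_p$ is a singlet.

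The irreducible representations of $D_6$ are the singlets $1,\det,\epsilon_1,\epsilon_2$ and the doublets $2_\pm$. The element $-1$ acts trivially on $1$, $\det$ and $2_+$.

The character of $\C[D_p]$ counts fixed points. For the rotations of order $1,2,3,6$ it takes the values $q^2,\delta,1,1$ when $p\ne3$, where $\delta=\gcd(q,2)^2$. Every reflection has $q$ fixed points. When $p=3$ the values are $3q^2,1,3,1$, and the two classes of reflections have $3q$ and $q$ fixed points. The sector dimensions are therefore
\begin{align}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
&1,\ \det&\epsilon_1,\ \epsilon_2&2_+&2_-\\\hline
p\ne3&\frac{q^2\pm6q+\delta+4}{12}&\frac{q^2-\delta}{12}&\frac{q^2+\delta-2}6&\frac{q^2-\delta}6\\
p=3&\frac{(q\pm1)(q\pm3)}4&\frac{(q\pm1)^2}4&\frac{q^2-1}2&\frac{q^2-1}2
\end{array}
\end{align}
By (R2) and (R3), an irreducible sector has dimension at most $1+1/p$ times the level. The smallest sector, $\det$, exceeds this bound except in the rows of Table~\ref{t1}.

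\begin{table}[ht]
\centering
$\begin{array}{c|cccccc}\hline
|D_p|&1&\det&\epsilon_1&\epsilon_2&2_+&2_-\\\hline\hline
2^2&2&0&0&0&1&0\\
4^2&4&0&1&1&3&2\\
8^2&(10)&2&(5)&(5)&(11)&(10)\\
16^2&(30)&(14)&(21)&(21)&(43)&(42)\\\hline
3&2&0&1&0&0&0\\
27&6&0&4&1&4&4\\
243&(30)&12&(25)&(16)&(40)&(40)\\\hline
5^2&5&0&2&2&4&4\\
7^2&8&1&4&4&8&8\\
11^2&(16)&5&10&10&(20)&(20)\\
13^2&(21)&(8)&14&14&(28)&(28)\\
17^2&(33)&16&(24)&(24)&(48)&(48)\\\hline
\end{array}$
\caption{Dimensions of the sectors $H_p^\sigma$ for $F=c\Fh$. Entries in parentheses cannot be irreducible, by (R2) and (R3).}
\label{t1}
\end{table}

We go through the entries without parentheses. Those of dimension at most 3 for $p=2$, or of dimension 1 or $(p\pm1)/2$ for odd $p$, can only give $x$, $t$, $w$ or $\St_2$. The doublet in row $2^2$ is $\St_2$, since it has level 2 and $S$ mixes its two $T$-eigenvectors.

The sector $1$ is reducible in rows $4^2$, $7^2$ and $27$. In row $4^2$ it contains an invariant vector, the characteristic function of $2{\cal O}/4$. In row $7^2$ it contains the invariant sum of the characteristic functions of the two isotropic lines. In row $27$ it contains the doublet of even functions on $\sqrt{-3}\,{\cal O}/3$.

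For $p\ge5$ we use (R4). The form is split exactly when $p\equiv1\pmod3$, and reflections exchange $V(\chi)$ with $V(\bar\chi)$. For $p=5,7$ the rotation group is $\Z_6$ itself. The sectors $2_\pm$ are then the two quartets of $\Gamma_5'$ and the two octets of $\Gamma_7'$, and the sector $1$ at $p=5$ is $\St_5$. For $p=11,13$ the rotation group is $\Z_{12}$, and each sector $\epsilon_i$ contains $V(\chi)$ with $\chi$ of order 4. For $p=17$ it is $\Z_{18}$, and the sector $\det$ contains $V(\chi)$ with $\chi$ of order 3. In these three cases the dimensions agree, so the sectors are irreducible.

In row 27, the 18 units of $D_3$ form three orbits of length 6, on which $T$ is a primitive ninth root of unity. Each orbit carries $1\oplus\epsilon_1\oplus2_+\oplus2_-$. Hence the four-dimensional sectors have level 9 and are irreducible. Now take the sectors $2_\pm$, the two square classes of the unit $c/3$, and the three phases of order dividing 3. The twelve resulting quartets differ in $S^2$ or in their $T$-eigenvalues. By (R2) they are all the quartets of level 9.

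In row 243, at most $3\cdot27+3\cdot9=108$ of the 162 units are fixed by a reflection, and none by a nontrivial rotation. There is thus a free orbit of units, so the sector $\det$ has level 27. Its dimension 12 is the minimum at that level, so it is irreducible.

Next, we combine the primes. Call the set of $\sigma$ with nonzero sector the support. It always contains 1. Rows $2^2$ and $3$ have supports $\{1,2_+\}$ and $\{1,\epsilon_1\}$. Every other nontrivial $H_p$ has a support missing at most $\det$, and we call such a factor large. If no factor is large, the only new sector is $\St_2\otimes w_3^+$, from rows $2^2$ and 3 together.

Let $H=H_p\otimes H'$ with $H_p$ large. A representation $\pi$ in the support of $H'$ contributes to $H^\sigma$ unless $\sigma\otimes\pi=\det$, which holds for at most one $\pi$. Irreducibility thus requires that this support have at most two elements. So $H'$ is a singlet, row $2^2$ or row 3.

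In row $2^2$, $\pi=2_+$ always contributes, and its sector is a singlet. An irreducible $H^\sigma$ is then a sector of $H_p$. The same holds in row 3 if the contribution comes from $\epsilon_1$. Otherwise $\sigma=\epsilon_2$ and $H_p^{\det}=0$, so $H_p$ is row $4^2$ or $5^2$. This gives $w_3^+$ or $w_3^+\otimes w_5^-$, which are already in Eq.~(\ref{Klist}).

\subsection{$D_6$ orbifold models with discrete Wilson lines}
\label{wl}

It remains to treat $\ell=2$ in section~\ref{orbs}. The stabilizer of $\zeta$ in $D_6$ is $\{\pm1\}$, and $\Omega$ is induced from it. By Frobenius reciprocity, the spectrum is a parity eigenspace of
\begin{align}
H(\zeta)=H_2(\zeta)\otimes H_{\rm odd},\qquad H_{\rm odd}=\bigotimes_{p\ne2}H_p .
\end{align}
Here each $\gamma$ acts together with an element of $D_6$ that restores $\zeta$. For $P'=D_3$ the spectrum is the sum of both eigenspaces, which gives nothing further.

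This action preserves the $D_6$-isotypic components of $H_{\rm odd}$. If $H_{\rm odd}$ has a large factor, each parity contains at least two such components, and the spectrum is reducible. Hence $H_{\rm odd}$ is a singlet or row 3. Let $2^k$ be the power of 2 in $c$. For $k\le0$, $H_2(\zeta)$ is a singlet, and we obtain only singlets and $w_3^+$.

For $k\ge1$, pass to the sublattice $2L$, whose module is $\C[{\cal O}/2^{k+2}]$. Its half-shift eigenspaces consist of functions supported on one class $y_0$ modulo 2, with $\phi(y+2^{k+1}v)=\eta(v)\phi(y)$ for a character $\eta$ of ${\cal O}/2$. The other component of $\zeta$ is $v\mapsto(-1)^{{\rm Tr}(\bar vy_0)}$, whose kernel is $\{0,y_0\}$ for $y_0\neq0$. So $\zeta$ is injective exactly when $\eta(y_0)=-1$. The sum of the six spaces $H_2(\zeta)$ is therefore
\begin{align}
\widehat H=\big\{\phi\ \big|\ \phi\big((1+2^{k+1})y\big)=-\phi(y)\big\}.
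\end{align}
The groups $\Gamma$ and $D_6$ commute on $\widehat H$, so these backgrounds satisfy (ii). The parity eigenspaces of $H_2(\zeta)$ are the sectors of $\widehat H$ for one-dimensional $\sigma$.

Functions in $\widehat H$ are supported on units. The group $C$ of norm-one elements acts freely on the units and commutes with $\Gamma$. It has $2^{k+1}$ orbits, one for each odd norm. Thus $\widehat H$ is the sum of the eigenspaces $V(\chi)$ of $C$ with $\chi(1+2^{k+1})=-1$, each of dimension $2^{k+1}$.

Since $-1$ and $1+2^{k+1}$ are distinct involutions, half of these $\chi$ are even. Both parity eigenspaces of $H_2(\zeta)$ therefore have dimension $4^k/2$. Irreducibility then forces $H_{\rm odd}$ to be a singlet and $4^k/2\le2^{k+1}$, that is, $k\le2$.

For $k=1$ an irreducible spectrum is a doublet of 2-power level, which we already have. For $k=2$ the spectrum has dimension 8, and all its $T$-eigenvalues are primitive 16th roots of unity. Since 8 is not a sum of 3's and 6's, it is irreducible by (R3). These are the octets $V(\chi)$ with $\chi(\omega)=1$ and $\chi(9)=-1$.

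\subsection{Classification of irreducible multiplets}
\label{class}

By section~\ref{orbs}, sections~\ref{klein}--\ref{wl} cover all backgrounds. We have thus proved the following result.

\medskip
\noindent{\it An irreducible multiplet is the entire zero-mode spectrum of a background on $T^2_1\times T^2_2$ or one of its orbifolds if and only if, up to overall phases, it is one of the following:
\begin{itemize}
\item[\rm(A)] $w\otimes w'$ or $d\otimes w\otimes w'$, where $w$ and $w'$ are singlets or are as in Eq.~(\ref{w}) for different primes;
\item[\rm(B)] $t\otimes w$ with $t$ any triplet of level $4$, $8$ or $16$, or $d\otimes t\otimes w$ with $t$ of level $8$ or $16$;
\item[\rm(C)] a multiplet of dimension $3\cdot2^j$ in Eq.~(\ref{series});
\item[\rm(D)] a multiplet in Table~\ref{t2}.
\end{itemize}}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{c|c|c|c}\hline
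{\rm Level}&{\rm Multiplet}&{\rm Flux}\ F&{\rm Sector}\\\hline\hline
2&{\bf2}=\St_2&2\Fh&\epsilon_1\\
3&{\bf3}=\St_3&3\,\I&\Sym^2w_3^+\\
5&{\rm both\ quartets}&\frac53\Fh&2_\pm\\
5&{\bf5}=\St_5&\frac53\Fh&1\\
5&{\bf6}&5\,\I&(+,-)\\
6&\St_2\otimes w_3^+&2\Fh&1\\
7&{\bf6}&7\,\I&\Sym^2w_7^-\\
7&{\rm both\ octets}&\frac73\Fh&2_\pm\\
9&{\rm all\ quartets}&3\Fh,\ \frac32\Fh&2_\pm\\
9&{\bf6}&9\,\I,\ \frac92\I&\Lambda^2w_9^-\\
11&{\bf10}&11\,\I&\Lambda^2w_{11}^-\\
11&{\bf10}'&\frac{11}3\Fh&\epsilon_1\\
13&{\bf14}&\frac{13}3\Fh&\epsilon_1\\
16&{\bf8}&\frac43\Fh&\text{section \ref{wl}}\\
17&{\bf16}&\frac{17}3\Fh&\det\\
27&{\bf12}&9\Fh,\ \frac92\Fh&\det\\
40&d\otimes{\bf4}&{\rm diag}(10,5)&(-,-)\\
40&d\otimes{\bf6}&{\rm diag}(10,\frac52)&(+,-)\\\hline
\end{array}$
\caption{The multiplets outside the families (A)--(C), with backgrounds that define and realize them. Signs are the parities of the two factors at $p=5$. In the last two rows, ${\bf4}$ and ${\bf6}$ are those of Eq.~(\ref{46}).}
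\label{t2}
\end{table}

Finally, we ask for which $N$ the list contains every multiplet. Up to phases, the non-singlets of $\Gamma'_2$ and $\Gamma_4'$ are $\St_2$ and $\Sym^2d$. Those of $\Gamma_3'$ are $w_3^+$ and $\St_3$. Those of $\Gamma_5'$ are the four $w_5^\pm$, two quartets, the quintet and the sextet. All are in the list.

Every $N\ge6$ is divisible by one of $6,8,9,10,15,25$ or by a prime $p\ge7$. By (R1), membership in the list can be checked factor by factor. The following multiplets are absent:
\begin{align}
\begin{array}{c|ccccccc}
{\rm Level}&6&8&9&10&15&25&p\ge7\\\hline
{\rm Multiplet}&\St_2\otimes\St_3&{\bf4}&{\bf12}&\St_2\otimes\St_5&\St_3\otimes\St_5&{\bf30}&\St_p
\end{array}
\end{align}
Thus, \emph{every irreducible multiplet of $\Gamma'_N$ is an entire zero-mode spectrum, up to phases, if and only if $N\le5$.}

\section{Conclusion}
\label{conc}

We have classified the irreducible weight 1 spectra of magnetized orbifolds of $T^2_1\times T^2_2$ with a common modulus. Every group $\Gamma'_N$ is realized by the flux (\ref{allN}). Orbifolding, however, isolates only the multiplets (A)--(D). These include all multiplets of $S_3$, $T'$, $S_4'$ and $A_5'$. The quintet and the faithful quartet of $A_5'$, for example, come from the $U(3)$ flux $\frac53\Fh$. In contrast, no background isolates the septet of $PSL(2,\Z_7)$ or the sextets of $\Gamma_6'$.

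The classification concerns the bulk zero-modes of one gauge sector in a constant positive flux. We have not included localized modes, and we have not imposed supersymmetry or tadpole conditions, which can only shorten the list. A full model must also combine several sectors, whose relative phases then enter the Yukawa couplings. Constructing such models with the hexagonal and fractional fluxes is a natural next step.

\begin{thebibliography}{99}
\bibitem{TFH} R.~de Adelhart Toorop, F.~Feruglio and C.~Hagedorn, arXiv:1112.1340.
\bibitem{Fer} F.~Feruglio, arXiv:1706.08749.
\bibitem{cover} X.-G.~Liu and G.-J.~Ding, arXiv:1907.01488; P.~P.~Novichkov, J.~T.~Penedo and S.~T.~Petcov, arXiv:2006.03058; X.~Wang, B.~Yu and S.~Zhou, arXiv:2010.10159.
\bibitem{CIM} D.~Cremades, L.~E.~Ib\'a\~nez and F.~Marchesano, hep-th/0404229.
\bibitem{orb} H.~Abe, T.~Kobayashi and H.~Ohki, arXiv:0806.4748; Y.~Fujimoto, T.~Kobayashi, T.~Miura, K.~Nishiwaki and M.~Sakamoto, arXiv:1302.5768.
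\bibitem{T2} H.~Ohki, S.~Uemura and R.~Watanabe, arXiv:2003.04174; S.~Kikuchi, T.~Kobayashi, S.~Takada, T.~H.~Tatsuishi and H.~Uchida, arXiv:2005.12642.
\bibitem{KKU} S.~Kikuchi, T.~Kobayashi and H.~Uchida, arXiv:2101.00826.
\bibitem{KKOTU} S.~Kikuchi, T.~Kobayashi, H.~Otsuka, S.~Takada and H.~Uchida, arXiv:2007.06188.
\bibitem{Hos} K.~Hoshiya, S.~Kikuchi, T.~Kobayashi, Y.~Ogawa and H.~Uchida, arXiv:2012.00751.
\bibitem{KKNTU} S.~Kikuchi, T.~Kobayashi, K.~Nasu, S.~Takada and H.~Uchida, arXiv:2309.16447.
\bibitem{tH} G.~'t~Hooft, Commun.\ Math.\ Phys.\ {\bf81} (1981) 267.
\bibitem{ACKO} H.~Abe, K.-S.~Choi, T.~Kobayashi and H.~Ohki, arXiv:1001.1788.
\bibitem{Mum} D.~Mumford, Invent.\ Math.\ {\bf1} (1966) 287. For bundles of higher rank, see S.~Mukai, J.\ Math.\ Kyoto Univ.\ {\bf18} (1978) 239.
\bibitem{NW} A.~Nobs, Comment.\ Math.\ Helv.\ {\bf51} (1976) 465; A.~Nobs and J.~Wolfart, ibid.\ 491.
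\bibitem{Eho} W.~Eholzer, hep-th/9408160, sections 3 and 4.
\bibitem{Sko} N.-P.~Skoruppa, arXiv:0707.0718, section 6.
\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, {\it Sphere Packings, Lattices and Groups}, Springer, chapter 15.
\bibitem{NWW} S.-H.~Ng, Y.~Wang and S.~Wilson, arXiv:2203.15701.
\bibitem{Zem} S.~Zemel, arXiv:2106.03247.
\end{thebibliography}

\end{document}
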